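# One plan for all Newtonian functions: a short proof of the curvewise formula for minimal upper gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson-Bique and Soultanis proved that, for $1\le p<\infty$, the minimal $p$-weak upper gradient of a Newtonian function is the essential supremum of its directional derivatives along the curves of a suitable plan. We give a short proof from textbook tools. The plan comes from the Hahn–Banach theorem on one fixed compact space of curves. It is constructed before the function is chosen, so a single plan works for all functions, also when $p=1$.

## 1. Introduction

### 1.1. Setting and statement

Let $(X,d)$ be a complete separable metric space, and let $\mu$ be a Borel measure on $X$ that is finite on bounded sets. Let $1\le p<\infty$, let $q$ be the conjugate exponent, and put $I=[0,1]$.

A Borel function $g:X\to[0,\infty]$ is an *upper gradient of $f$ along* a nonconstant rectifiable curve $\gamma$ if $\int_\gamma g\,ds<\infty$ and
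$$|f(\gamma_b)-f(\gamma_a)|\le\int_{\gamma|_{[a,b]}}g\,ds\qquad\text{for all }a<b .$$
We use the conventions $\infty-\infty=\infty$ and $\infty\cdot0=0$. The function $g$ is a *$p$-weak upper gradient* of $f$ if this holds for $p$-a.e. curve, that is, outside a family of zero $p$-modulus.

The space $N^{1,p}(X)$ consists of the everywhere defined, $\mu$-measurable, $p$-integrable functions that have a $p$-weak upper gradient in $L^p(\mu)$. Among these gradients there is a $\mu$-a.e. smallest one, denoted $g_f$ [HKST].

The proof of the theorem needs only one fact about modulus, Fuglede's criterion [Fu]:

> **(F)** A family of rectifiable curves has zero $p$-modulus if and only if there is a Borel function $h\ge0$ in $L^p(\mu)$ with $\int_\gamma h\,ds=\infty$ for every $\gamma$ in the family.

For one direction, sum admissible functions of norms at most $2^{-j}$. For the other, note that $\varepsilon h$ is admissible for every $\varepsilon>0$.

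A *plan* is a finite Borel measure $\eta$ on $C(I;X)$ concentrated on absolutely continuous curves. Write $|\gamma_t'|$ for the metric speed, and set
$$e(\gamma,t)=\gamma_t,\qquad d\pi=|\gamma'_t|\,dt\,d\eta,\qquad \eta^\#=e_*\pi .$$
The plan is a *$q$-plan* if $\eta^\#=b\mu$ for a Borel function $b\in L^q(\mu)$.

In that case let $\{\pi_x\}$ be the disintegration of $\pi$ with respect to $e$ [AGS, Theorem 5.3.1]. This is the essentially unique Borel family of probability measures such that $\pi=\int\pi_x\,d\eta^\#(x)$ and $\pi_x$ is concentrated on $e^{-1}(x)$ for $\eta^\#$-a.e. $x$. We redefine $\pi_x=0$ where $b(x)=0$. Then:

> **(D)** A Borel set is $\pi$-null if and only if it is $\pi_x$-null for $\mu$-a.e. $x$.

Let $\operatorname{Diff}(f)$ be the set of pairs $(\gamma,t)$ such that $\gamma$ and $f\circ\gamma$ are absolutely continuous, $(f\circ\gamma)'_t$ exists, and $|\gamma'_t|$ exists and is positive. On this set put
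$$\partial f(\gamma,t)=\frac{(f\circ\gamma)'_t}{|\gamma'_t|}.$$

**Theorem.** *There is a $q$-plan $\eta$, concentrated on $1$-Lipschitz curves, with the following property. For every $f\in N^{1,p}(X)$ and $\mu$-a.e. $x\in X$, the measure $\pi_x$ is concentrated on $e^{-1}(x)\cap\operatorname{Diff}(f)$, and*
$$g_f(x)=\|\partial f\|_{L^\infty(\pi_x)}. \tag{1}$$
*Moreover, $\mu|_{\{g_f>0\}}\ll\eta^\#$.*

This contains the main theorem of Eriksson-Bique and Soultanis [ES, Theorem 1.1], in which $\eta$ may depend on $f$.

### 1.2. Previous proofs

The difficulty is to pass from an inequality that holds almost everywhere for plans to one that holds outside a family of zero modulus.

The proof in [ES] first takes an essential supremum of gradients over all plans and realizes it by one plan. If the result is smaller than $g_f$, the curves that violate the upper gradient inequality have positive modulus. A compact family of such curves, still of positive modulus, is then extracted. This uses the Vitali–Carathéodory theorem, compact sets on which $f$ is continuous, passage to subcurves, a modulus estimate and a compactness lemma [ES, Lemmas 3.3 and 3.4]. Finally, modulus–plan duality, obtained from Sion's minimax theorem, puts a plan on this family and gives a contradiction.

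Ambrosio, Ikonen, Lučić and Pasqualetto [AILP] prove that the plan-based and Newtonian Sobolev spaces agree for all $p\ge1$. They too extract a compact family of bad curves and apply duality to it.

For $p>1$ there are two other routes.

* One can use the duality theorem of Ambrosio, Di Marino and Savaré [ADS] for Souslin families. It rests on Choquet's capacitability theorem, which does not apply to the $1$-modulus [HKMM].
* Pasqualetto [P2, final remark] deduced a formula of type (1), with one plan for all $f$, from the existence of master test plans [P1, GN]. He also gave a short construction of such plans when the Sobolev space is separable. These arguments start from the test-plan definition of the gradient. To reach $g_f$ they need the equivalence of the two definitions, which contains the difficulty above.

### 1.3. What is new

Our proof never selects a family of bad curves. Instead, it measures the failure of the upper gradient inequality by one function on a fixed compact space of curves, defined in (5). This function is stable under $L^p$-approximation of $f$ and $g$ by *unrelated* continuous functions. Countably many Hahn–Banach functionals therefore detect whether it vanishes.

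This removes the optimization over plans, the semicontinuous approximation, the extraction of a compact family and the minimax theorem. No theorem on modulus–plan duality, equivalence of Sobolev spaces or density of Lipschitz functions is used. Convex duality enters only in Lemma 1, which is proved in full. All $p\in[1,\infty)$ are treated alike. I have not found the single-plan statement for $p=1$ on general spaces in the literature.

Several ingredients have precedents.

* Compactification is used in metric Sobolev theory by Savaré [Sa].
* Bate, Eriksson-Bique and Soultanis [BES] integrate in $dt$ rather than $ds$ to gain semicontinuity.
* Lemma 1 is an instance of a principle from capacity theory: one measure detects the null elements in the completion of the continuous functions under a capacity. See Bion-Nadal and Kervarec [BK], who work in the framework of Feyel and de La Pradelle [FP].
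* Step 4 follows the idea of [ES, Lemma 3.2].

Section 2 is the complete proof. Section 3 derives some further results of [ES] from the theorem.

## 2. Proof of the theorem

### Step 1. A compact space of curves

Fix a dense sequence $(x_k)$ in $X$, and let $Q=[0,1]^{\mathbb N}$ with the product topology. The standard embedding
$$J:X\to Q,\qquad J_k(x)=\min\{1,d(x,x_k)\},$$
is a homeomorphism onto a $G_\delta$ subset of $Q$ [Ke, Theorem 4.14 and its proof]. By density of $(x_k)$,
$$\sup_k|J_k(x)-J_k(y)|=\min\{1,d(x,y)\}. \tag{2}$$
We identify $X$ with $J(X)$, and extend functions and measures from $X$ to $Q$ by zero.

Let $K$ be the set of curves $I\to Q$ all of whose coordinates are $1$-Lipschitz. Give it the topology of uniform convergence in each coordinate. By Arzelà–Ascoli, $K$ is a countable product of compact metric spaces. So $K$ is compact and metrizable, and $C(K)$ is separable.

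Let $K_X\subset K$ be the set of $1$-Lipschitz curves in $(X,d)$. We claim that
$$\gamma\in K\ \text{ and }\ \gamma_t\in X\text{ for a dense set of }t\quad\Longrightarrow\quad\gamma\in K_X. \tag{3}$$
By (2), $\gamma$ is $1$-Lipschitz for $d$ on a dense subset of $(0,1)$. Since $X$ is complete, this restriction extends to a $1$-Lipschitz curve $I\to X$. The extension equals $\gamma$ by continuity in $Q$, which proves (3).

Applying (3) to rational times shows that $K_X$ is Borel in $K$. On $K_X$ the topologies of $K$ and $C(I;X)$ agree, because by equicontinuity both are the topology of pointwise convergence.

We also replace $\mu$ by a finite measure. With $B_k=B(x_1,k)$, put
$$w=\sum_{k\ge1}\frac{2^{-k}}{1+\mu(B_k)}\,\mathbf 1_{B_k},\qquad m=w\mu .$$
Then $w\le1$, $m(Q)\le1$, and $w$ has a positive lower bound on each bounded subset of $X$.

For a Borel function $\rho:Q\to[0,\infty]$ write
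$$\|\rho\|=\|\rho\|_{L^p(m)},\qquad A\rho(\gamma)=\int_0^1\rho(\gamma_t)\,dt\quad(\gamma\in K).$$
The function $A\rho$ is Borel, and it belongs to $C(K)$ if $\rho\in C(Q)$. Below, $\rho$ and $h$, with or without indices, denote Borel functions with values in $[0,\infty]$.

### Step 2. The plan

Call a Borel function $u:K\to[0,\infty]$ *approximable* if for every $\varepsilon>0$ there are $v\in C(K)$ and $\rho$ such that
$$|u-v|\le A\rho\ \text{ everywhere on }K,\qquad\|\rho\|<\varepsilon .$$

**Lemma 1.** *There is a finite Borel measure $\eta$ on $K$ with the following properties.*

*(a) $\int A\rho\,d\eta\le\|\rho\|$ for every $\rho$.*

*(b) If $u$ is approximable and $u=0$ $\eta$-a.e., then there is $h$ with $\|h\|<\infty$ such that $u(\gamma)=0$ for every $\gamma\in K$ with $Ah(\gamma)<\infty$.*

*Proof.* For $v\in C(K)$ define
$$S(v)=\inf\{\|\rho\|:\ v\le A\rho\text{ on }K\}.$$
The functional $S$ is nonnegative and sublinear. It is finite, since $\rho$ may be taken constant, and $S(v)=0$ when $v\le0$.

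Let $(v_n)_{n\ge1}$ be dense in $C(K)$. By Hahn–Banach there is a linear functional $\Lambda_n\le S$ with $\Lambda_n(v_n)=S(v_n)$. It is positive, because $v\le0$ implies $\Lambda_n(v)\le S(v)=0$. By the Riesz representation theorem, $\Lambda_n$ is integration against a finite Borel measure $\eta_n$.

Each $\eta_n$ satisfies (a). Indeed, let $\nu=e_*(\eta_n\otimes dt)$. For nonnegative $\rho\in C(Q)$,
$$\int\rho\,d\nu=\int A\rho\,d\eta_n\le S(A\rho)\le\|\rho\| .$$
The inequality $\int\rho\,d\nu\le\|\rho\|$ extends to bounded Borel $\rho$ by density of $C(Q)$ in $L^p(m+\nu)$, and then to all $\rho$ by monotone convergence. Hence
$$\eta=\sum_{n\ge1}2^{-n}\eta_n$$
satisfies (a). Taking $\rho=1$ gives $\eta(K)\le1$.

Let $u$ be as in (b), and let $\varepsilon>0$. Choose $v$ and $\rho$ as in the definition of approximability. After adding a small constant to $\rho$, we may assume that $v=v_n$ for some $n$. Since $u=0$ $\eta_n$-a.e.,
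$$S(v_n)=\int v_n\,d\eta_n\le\int A\rho\,d\eta_n\le\|\rho\|<\varepsilon .$$
By the definition of $S$, there is $\rho'$ with $\|\rho'\|<\varepsilon$ and $v_n\le A\rho'$ *everywhere* on $K$. So $u\le A(\rho+\rho')$ everywhere.

As $\varepsilon$ is arbitrary, there are $\rho_j$ with $\|\rho_j\|\le2^{-j}$ and $u\le A\rho_j$. Put $h=\sum_{j\ge1}\rho_j$. Then $\|h\|\le1$, and $u(\gamma)>0$ forces $Ah(\gamma)=\infty$. ∎

**This $\eta$ is a $q$-plan.** By (a) with $\rho=\mathbf 1_{Q\setminus X}$, $\eta$-a.e. curve lies in $X$ at almost every time. By (3), $\eta$ is concentrated on $K_X$, so it is a plan. Curves in $K_X$ have speed at most $1$, and therefore
$$\int\rho\,d\eta^\#\le\int A\rho\,d\eta\le\|\rho\|\le\|\rho\|_{L^p(\mu)} .$$
Thus $\eta^\#\ll\mu$, and its density lies in $L^q(\mu)$ by the converse of Hölder's inequality.

### Step 3. The plan detects weak upper gradients

Now fix $f\in N^{1,p}(X)$. Choose a Borel function $\bar f:X\to\mathbb R$ equal to $f$ outside a Borel $\mu$-null set $Z$.

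By (F), there is $h_0\in L^p(\mu)$ such that $g_f$ is an upper gradient of $f$ along every nonconstant rectifiable curve with $\int_\gamma h_0\,ds<\infty$. We may take $h_0=\infty$ on $Z$. By (a), the Borel set
$$\Gamma=\{\gamma\in K_X:\ Ah_0(\gamma)<\infty\}$$
has full $\eta$-measure.

A curve $\gamma\in\Gamma$ spends zero time in $Z$ and satisfies $\int_\gamma h_0\,ds\le Ah_0(\gamma)<\infty$. Hence for every $\gamma\in\Gamma$, constant or not,
$$\begin{gathered}f\circ\gamma\text{ is absolutely continuous},\\ f(\gamma_t)=\bar f(\gamma_t)\quad\text{and}\quad|(f\circ\gamma)'_t|\le g_f(\gamma_t)|\gamma'_t|\quad\text{for a.e. }t.\end{gathered} \tag{4}$$

**Lemma 2.** *Let $g:X\to[0,\infty)$ be a Borel function in $L^p(\mu)$. Suppose that for $\eta$-a.e. $\gamma$ we have $|(f\circ\gamma)'_t|\le g(\gamma_t)$ for a.e. $t$. Then $g$ is a $p$-weak upper gradient of $f$.*

*Proof.* Define a Borel function on $K$ by
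$$u(\gamma)=\iint_{0\le s<t\le1}\Big(|\bar f(\gamma_t)-\bar f(\gamma_s)|-\int_s^tg(\gamma_r)\,dr\Big)^+ds\,dt . \tag{5}$$
By (4) and the hypothesis, $u=0$ $\eta$-a.e.

We check that $u$ is approximable. Take any $f_1,g_1\in C(Q)$ with $g_1\ge0$, and define $v$ by (5) with $f_1,g_1$ in place of $\bar f,g$. Then $v\in C(K)$ by dominated convergence. Put $\alpha=|\bar f-f_1|$ and $\beta=|g-g_1|$. The two integrands differ by at most $\alpha(\gamma_s)+\alpha(\gamma_t)+A\beta(\gamma)$. Integrating over $s<t$ gives
$$|u-v|\le A(\alpha+\beta).$$
Since $C(Q)$ is dense in $L^p(m)$, we can make $\|\alpha+\beta\|$ arbitrarily small.

Let $h$ be given by Lemma 1(b), and put $H=h+h_0+g$. Then $w^{1/p}H\in L^p(\mu)$, and $w$ has a positive lower bound along each curve. By (F), $p$-a.e. rectifiable curve $\sigma$ in $X$ satisfies $\int_\sigma H\,ds<\infty$.

This condition implies $\int_\sigma g\,ds<\infty$ and passes to subcurves. So it suffices to prove the upper gradient inequality between the endpoints of each such nonconstant $\sigma$. By subdividing, we may assume that $\sigma$ has length $\ell\in(0,1]$.

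Parametrize $\sigma$ by arc length on $[0,\ell]$. Extend it to a curve $\gamma\in K_X$ by running back and forth along $\sigma$ at unit speed. Then
$$AH(\gamma)\le\lceil1/\ell\rceil\int_\sigma H\,ds<\infty .$$
Consequently $u(\gamma)=0$, $\gamma\in\Gamma$, and $g\circ\gamma$ is integrable. By (4) and (5),
$$|f(\gamma_t)-f(\gamma_s)|\le\int_s^tg(\gamma_r)\,dr$$
for almost every pair $s<t$. Both sides are continuous in $(s,t)$, so this holds for every pair. The pair $(0,\ell)$ gives $|f(\sigma_\ell)-f(\sigma_0)|\le\int_\sigma g\,ds$. ∎

### Step 4. The formula

We first settle measurability. By (4), on $\Gamma\times(0,1)$ we have
$$f(\gamma_t)=\lim_{n\to\infty}n\int_t^{t+1/n}\bar f(\gamma_r)\,dr ,$$
so $f\circ e$ is Borel there. Since $\gamma$ and $f\circ\gamma$ are continuous, rational increments determine the existence and the values of $|\gamma'_t|$ and $(f\circ\gamma)'_t$. Hence
$$\Delta=\operatorname{Diff}(f)\cap\big(\Gamma\times(0,1)\big)$$
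is a Borel set on which $\partial f$ is Borel.

By (4), $\pi$ is concentrated on $\Delta$. By (D), $\pi_x$ is concentrated on $e^{-1}(x)\cap\Delta$ for $\mu$-a.e. $x$. This proves the first assertion of the theorem.

Put $\theta=|\partial f|$ on $\Delta$ and $\theta=0$ elsewhere, and let
$$g(x)=\|\theta\|_{L^\infty(\pi_x)} .$$
This function is Borel, because $\{g>\lambda\}=\{x:\pi_x(\{\theta>\lambda\})>0\}$ for $\lambda\ge0$.

By (4), $\theta\le g_f\circ e$ holds $\pi$-a.e. By (D), $g\le g_f$ holds $\mu$-a.e. In particular $g\in L^p(\mu)$. We redefine $g=0$ on the null set where it is infinite.

Conversely, the definition of $g$ and (D) give $\theta\le g\circ e$ $\pi$-a.e. So for $\eta$-a.e. $\gamma$,
$$|(f\circ\gamma)'_t|\le g(\gamma_t)|\gamma'_t|\le g(\gamma_t)$$
at almost every $t$ with $|\gamma'_t|>0$. At almost every other $t$ the left side vanishes, by (4). Lemma 2 shows that $g$ is a $p$-weak upper gradient of $f$. By minimality, $g_f\le g$ $\mu$-a.e. This proves (1).

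Finally, $\pi_x=0$ wherever the density $b$ of $\eta^\#$ vanishes. By (1), $b>0$ $\mu$-a.e. on $\{g_f>0\}$, which means that $\mu|_{\{g_f>0\}}\ll\eta^\#$. ∎

## 3. Consequences

Nothing in this section is needed for the theorem.

### 3.1. Local and signed versions

The theorem holds, with the same plan, for $f\in N^{1,p}_{\rm loc}(X)$, and in particular for Lipschitz functions (compare [ES, Remark 1.2]). To see this, apply it to $\chi_kf$, where $\chi_k$ is a boundedly supported Lipschitz function equal to $1$ on $B_k$. Both sides of (1) are unchanged a.e. on $B_k$. Also $\bigcap_k\operatorname{Diff}(\chi_kf)\subset\operatorname{Diff}(f)$, because curves are bounded.

For the signed version, average $\eta$ with its image under time reversal. This preserves (a) and (b), and hence the theorem. The map $(\gamma,t)\mapsto(\gamma_{1-\cdot},1-t)$ then preserves $\pi$ and $e$. By uniqueness of the disintegration it preserves almost every $\pi_x$, while it changes the sign of $\partial f$. Thus, for every $\varepsilon>0$, the Borel set
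$$\{(\gamma,t)\in\Delta:\ (1-\varepsilon)g_f(\gamma_t)\le\partial f(\gamma,t)\le g_f(\gamma_t)\}$$
has positive $\pi_x$-measure for $\mu$-a.e. $x\in\{g_f>0\}$. This is [ES, Corollary 1.3].

### 3.2. The Sobolev differential

Having one plan for all functions also shortens the main application in [ES].

A Lipschitz map $\varphi:X\to\mathbb R^N$ is *$p$-independent* on a Borel set $U$ if $\inf_\xi g_{\xi\cdot\varphi}>0$ a.e. on $U$, where $\xi$ ranges over a countable dense subset of the unit sphere. The pair $(U,\varphi)$ is a *$p$-weak chart* if, in addition, $\mu(U)>0$ and no Lipschitz map into a Euclidean space of higher dimension is $p$-independent on a subset of $U$ of positive measure.

For this application only, we use the same external result as [ES], namely density in energy [EB, Theorem 1.1]: *for every $f\in N^{1,p}(X)$ there are boundedly supported Lipschitz functions $f_n$ with $f_n\to f$ and $g_{f_n}\to g_f$ in $L^p(\mu)$.*

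**Corollary** ([ES, Theorem 1.7]). *Let $(U,\varphi)$ be a $p$-weak chart. Then $|\xi|_x=\|\xi\cdot\partial\varphi\|_{L^\infty(\pi_x)}$ is Borel in $x$ and is a norm on $\mathbb R^N$ for a.e. $x\in U$. For each $f\in N^{1,p}(X)$ there is an a.e. unique Borel map $df:U\to\mathbb R^N$ such that, for $p$-a.e. absolutely continuous $\gamma$,*
$$(f\circ\gamma)'_t=df(\gamma_t)\cdot(\varphi\circ\gamma)'_t\qquad\text{for a.e. }t\in\gamma^{-1}(U). \tag{6}$$
*The map $f\mapsto df$ is linear, and $|df(x)|_x=g_f(x)$ a.e. on $U$.*

*Proof.* Measurability of $x\mapsto|\xi|_x$ follows as in Step 4. By (1), a Lipschitz map $\psi$ is $p$-independent on a set exactly when the functions $\partial\psi_i$ are linearly independent in $L^\infty(\pi_x)$ for a.e. $x$ in that set. Linear independence is a Borel condition on $x$, since it says that the Gram matrix in $L^2(\pi_x)$ is invertible.

Thus $|\cdot|_x$ is a norm for a.e. $x\in U$. If $f$ is Lipschitz, maximality applied to $(\varphi,f)$ shows that $\partial f$ lies in
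$$W=\{\theta\in L^1(\pi):\ \theta\in\operatorname{span}(\partial\varphi_1,\dots,\partial\varphi_N)\text{ in }L^1(\pi_x)\text{ for a.e. }x\in U\}.$$
A sequence converging in $L^1(\pi)$ has a subsequence converging in $L^1(\pi_x)$ for a.e. $x$. So the subspace $W$ is closed, and hence weakly closed.

For general $f$, take $f_n$ from density in energy. Passing to a subsequence, we may assume that $f_n\to f$ a.e. and $|f_n|+g_{f_n}\le M$ for a Borel function $M\in L^p(\mu)$. By (a), for $\eta$-a.e. $\gamma$,
$$f_n\circ\gamma\to f\circ\gamma\ \text{ in }L^1(I),\qquad|(f_n\circ\gamma)'|\le M\circ\gamma\in L^1(I).$$
The derivatives converge as distributions and are dominated, so they converge weakly in $L^1(I)$. Since $AM\in L^1(\eta)$, dominated convergence gives $\partial f_n\rightharpoonup\partial f$ in $L^1(\pi)$. Hence $\partial f\in W$, that is,
$$\partial f=df(x)\cdot\partial\varphi\quad\pi_x\text{-a.e., for a.e. }x\in U. \tag{7}$$
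Inverting the Gram matrix shows that the coefficient vector $df(x)$ is unique, Borel in $x$ and linear in $f$. By (1), $|df(x)|_x=g_f(x)$.

To obtain (6), put $\psi=(\varphi,f)$. By (F), $p$-a.e. curve has zero length in any given $\mu$-null set. Apply the theorem to $\xi\cdot\psi$ for all $\xi\in\mathbb Q^{N+1}$. For $p$-a.e. $\gamma$ and a.e. $t$ with $|\gamma'_t|>0$, we get
$$|\xi\cdot(\psi\circ\gamma)'_t|\le\|\xi\cdot\partial\psi\|_{L^\infty(\pi_{\gamma_t})}\,|\gamma'_t|<\infty$$
for all rational $\xi$, and by continuity for all $\xi\in\mathbb R^{N+1}$. Taking $\xi=(df(\gamma_t),-1)$ and using (7) gives (6) at these times. At almost every time of zero speed, both sides of (6) vanish.

Finally, families of zero $p$-modulus are $\eta$-null, by (F) and (a). So (6) implies (7), which gives uniqueness. ∎
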